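\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\newcommand{\pp}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mg}{\mathcal G}
\newcommand{\ml}{\mathcal L}
\newcommand{\ov}{\overline}
\newcommand{\gal}{\mathrm{Gal}}
\newcommand{\FT}{\mathrm{FT}}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\rk}{rk}

\title{Wild ramification, curves of bounded degree,\\ and the characteristic cycles of \'etale sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
H.~Kato showed that the characteristic cycle of an \'etale sheaf near a point is determined by its rank and its Swan conductors along all curves through the point. We make this effective. It is enough to test curves whose degree is at most a polynomial in the conductor and the order of the monodromy group. For coefficient fields of the same characteristic, the order of the monodromy group can be replaced by the rank. An example shows that polynomial growth in the conductor is necessary. The main step uses the Fourier transform to show that a non-archimedean disc on which a sheaf acquires new wild ramification contains a point of small degree.
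\end{abstract}

\section{Introduction}\label{intro}

Let $k$ be an algebraically closed field of characteristic $p>0$, let $X$ be a smooth variety over $k$, and let $j:U\to X$ be a dense open immersion. Let $\Lambda,\Lambda'$ be finite fields of characteristics different from $p$, and let $\mg,\mg'$ be lisse sheaves on $U$ with coefficients in $\Lambda,\Lambda'$. Saito \cite{S} attaches to $j_!\mg$ a characteristic cycle $CC(j_!\mg)$ on $T^*X$. Building on work of Deligne and Illusie \cite{I}, Saito and Yatagawa \cite{SY} showed that this cycle depends only on wild ramification.

Kato localized their theorem at a closed point $x\in X$. Suppose that $\mg$ and $\mg'$ have the same rank and the same Swan conductor on every branch of a curve through $x$. He showed that this is equivalent to having the same wild ramification at $x$, and that it implies $CC(j_!\mg)=CC(j_!\mg')$ near $x$ \cite[Theorem 1.2, Corollary 1.4, Theorem 6.8]{K}.

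The hypothesis involves curves of every degree. The known results that produce a curve or a divisor from a wildly ramified valuation \cite{KS,K,HuT} give no bound on its degree. The purpose of this article is to give one. Since the question is local, we assume that $X$ is an irreducible closed subvariety of $\A^n$. We fix $d$ such that $\deg X\le d$ and such that $U$ contains a nonempty open set $X[1/h]$ with $\deg h\le d$.

\begin{defn}
A \emph{curve in} $U$ is a nonconstant morphism $g:C\to U$ from a smooth connected curve. Its \emph{branches} are the closed points of the smooth compactification $\ov C$, and its \emph{degree} is the degree of $g^*\mathcal O(1)$ on $\ov C$. We say that $\mg$ has \emph{conductor at most} $c$ if
\[
\sum_{v\in\ov C}\Sw_v(g^*\mg)\le c\cdot\deg g
\]
for every curve $g$ in $U$.
\end{defn}

Such a number $c\ge1$ always exists, as one sees from the discriminant of a trivializing covering (cf.\ \cite[Proposition 3.9]{EK}). We prove the following strengthening of Kato's theorem.

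\begin{thm}\label{main}
Let $\mg$ and $\mg'$ have rank $r$ and conductor at most $c$. Define $N$ in either of the following ways.
\begin{enumerate}
\item $N=(p\,d\,c\,|G|)^A$, where $G$ is the monodromy group of the pair $(\mg,\mg')$ and $A$ is a suitable constant depending only on $n$.
\item If $\Lambda$ and $\Lambda'$ have the same characteristic, $N=(p\,d\,c\,r)^A$, where $A$ is a suitable constant depending only on $n,p,\Lambda,\Lambda'$.
\end{enumerate}
Assume that $\Sw_v(g^*\mg)=\Sw_v(g^*\mg')$ for every curve $g$ in $U$ of degree at most $N$ and every branch $v$ of $g$ through $x$. Then the same equality holds for curves of every degree. Consequently $\mg$ and $\mg'$ have the same wild ramification at $x$, and $CC(j_!\mg)=CC(j_!\mg')$ over a neighborhood of $x$.
\end{thm}

By \cite[Theorem 1.3]{K}, it also follows that, for any function on $X$, the stalks at $x$ of the two nearby cycle complexes have the same wild ramification. We deduce Theorem \ref{main} from a result whose bound is independent of both the coefficient field and the monodromy group.

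\begin{thm}[Theorem \ref{pointwise}]\label{inertia}
Let $\Lambda=\Lambda'$, and let $\mg,\mg'$ have rank at most $r$ and conductor at most $c$. There is a constant $A$ depending only on $n$ with the following property. If $\mg$ and $\mg'$ define isomorphic representations of the wild inertia group at every branch through $x$ of every curve of degree at most $(p\,d\,c\,r)^A$, then they do so at every branch through $x$ of every curve.
\end{thm}

The same holds for lisse $\ov\Q_\ell$-sheaves, by reduction modulo $\ell$. This is an analogue for wild inertia of Deligne's theorem that the Frobenius elements of bounded degree determine a sheaf of bounded rank and ramification \cite{EK}. It differs from Lefschetz theorems such as those of \cite{ES}, which concern the global monodromy group. A curve with full monodromy need not see the inertia at $x$.

Polynomial growth in $c$ cannot be avoided. In Appendix \ref{ex} we show that $A\ge n-1$ is necessary, even for the equality of characteristic cycles and with $p,d,r,G$ fixed. We do not determine the best exponent, and the one given by the proof is much larger. For coefficient fields of different characteristics, we do not know whether $|G|$ can be replaced by $r$.

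Here is the idea of the proof. The valuations at which two sheaves have different wild ramification form an open set, and we must show that it is not too thin to contain a curve of small degree. Counting Galois conjugates does not suffice, since it does not see inseparable degrees. For monomial valuations, an Euler characteristic estimate shows that this set is cut out by hyperplanes of small height. We move the general case to the monomial one by partial Fourier transforms. To come back, we need to find a point of small degree in a disc. The center $z$ of the disc appears in the Fourier transform as an Artin--Schreier factor $\ml(z\xi)$. We isolate this factor by a difference operation and prolong it using its additivity. Its Swan conductor then bounds the denominators in the expansion of $z$.

We use the Betti number estimate of Hu and Teyssier \cite{HT} and Laumon's principle of stationary phase \cite{L}. The practice of tracking a complexity through sheaf operations comes from \cite{SFFK}, and the Fourier transform on non-archimedean discs was studied by Ramero \cite{R}.

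Sections \ref{bounded} and \ref{gauss} are preliminary. Monomial valuations are treated in Section \ref{monomial} and centers of discs in Section \ref{centers}. We construct the curves in Section \ref{curves} and prove the two theorems in Section \ref{cc}.

\paragraph{Conventions}
\begin{itemize}
\item Representations are continuous and finite dimensional over $\ov\F_\ell$, where $\ell\ne p$. Brauer characters are viewed as complex valued. We write $\ml(f)$ for the Artin--Schreier sheaf of $f$.
\item Valuations are additive and trivial on $k$. The wild inertia group of a valuation $v$ is denoted by $P_v$.
\item Nearby cycles, direct images and Fourier transforms of complexes are derived functors.
\end{itemize}

\section{Preliminary on bounded representations}\label{bounded}

Fix $\mu\ge p$. A quantity is \emph{bounded} if it is at most $\mu^A$ with $A$ depending only on $n$. The exponent increases from step to step, but the number of steps and the dimensions of all ambient spaces will depend only on $n$. A rational number has \emph{bounded height} if its numerator and denominator are bounded. An affine variety or a rational map is bounded if it is of bounded degree, that is, given by polynomials of bounded degree.

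A \emph{representation on} a variety $X$ is a representation of the absolute Galois group of $k(X)$.

\begin{defn}
A representation on a bounded variety $X$ is \emph{bounded} if it comes from a lisse sheaf of bounded rank and conductor on a smooth open set $X[1/h]$ with $\deg h$ bounded. A virtual representation is bounded if it is a difference of two bounded representations.
\end{defn}

We use the following known results.

\begin{thm}\label{known}
Let $D\subset\pp^m$ be a reduced divisor, $M$ a lisse sheaf on $\pp^m\setminus D$, and $s$ the largest slope of its restriction to a general line.
\begin{enumerate}
\item {\rm(\cite[Theorem 1.4]{Hu}, \cite[Corollary 3.9]{S2}; see \cite[Section 2]{HT})} At a branch $v$ of a curve $g$, the slopes of $g^*M$ are at most $(s+1)\,\mathrm{ord}_v(g^*D)$. The logarithmic conductors of $M$ at the generic points of $D$ are at most $s+1$. If $M$ is ramified along a component of $D$, so is its restriction to a general line.
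\item {\rm(\cite[Theorem 6.1]{HT})} If $D$ is a hyperplane, then $\dim H^i(\A^m,M)\le b_i(s+1)\rk M$, where $b_i$ is a universal polynomial.
\end{enumerate}
\end{thm}

Let $M$ be lisse on $\A^m[1/h]$, extended by zero, and let $y$ be one of the coordinates. We write $\widehat M$ for the generic stalk of its partial Fourier transform in $y$. This is $H^1_c$ of $M\otimes\ml(\xi y)$ on the $y$-line. It is a representation on $\A^m$, with $\xi$ in place of $y$.

\begin{lem}\label{operations}
Boundedness is preserved by sums, tensor products, duals, extension of $k$, and pullback along bounded rational maps whose image meets $X[1/h]$. It is also preserved by induction along a bounded, dominant, generically finite map $\pi:X\dashrightarrow\A^m$, and by $M\mapsto\widehat M$.
\end{lem}

\begin{proof}
The first assertions follow from the definition and, for extension of $k$, from specialization of curves.

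By purity and Theorem \ref{known}.1, a representation on $\A^m$ is bounded if its rank and the sum of its Artin conductors on a general line are bounded. The inverse image of a general line under $\pi$ has bounded degree, hence bounded genus. The Grothendieck--Ogg--Shafarevich formula on this curve and on the line gives the assertion on induction.

The same formula bounds $\rk\widehat M$. The partial Fourier transform is perverse up to shift, and so is its restriction to a general line. So it remains to bound the Euler characteristic of this restriction. Up to sign it is $\chi_c(S,M')$, where $S=\A^2[1/h']$ and both $h'$ and the lisse sheaf $M'$ are bounded. Let $y_1,y_2$ be the coordinates on $S$, and let $\phi_1,\phi_2$ be general linear combinations of $y_1,y_2,1/h'$. As in \cite{Ke}, consider
\[
(y_1+\phi_1^p,\ y_2+\phi_2^p):S\to\A^2 .
\]
This map is \'etale. It is finite, since at a valuation not centered on $S$ we have $\min v(\phi_i)<0$ and $\min v(\phi_i)\le\min v(y_i)$. The direct image of $M'$ is therefore bounded and lisse on $\A^2$. Theorem \ref{known}.2 and duality bound its Euler characteristic.
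\end{proof}

\begin{defn}
A virtual representation $E$ on $X$ is \emph{null} at a valuation $v$ of $k(X)$, or of an extension of $k(X)$, if its restriction to $P_v$ is zero in the representation ring. We use the same word at a branch of a curve on which $E$ is defined.

We say that $E$ is \emph{detected} if, over some algebraically closed extension of $k$, it is non-null at a branch of a curve of bounded degree whose generic point lies over the generic point of $X$.
\end{defn}

The virtual dimension of $(E\otimes E^\vee)^{P_v}$ is the sum of the squares of the multiplicities in $E|_{P_v}$. It is positive exactly when $E$ is non-null at $v$.

\begin{lem}\label{elementary}
Let $E$ be a virtual lisse sheaf on a smooth dense open set $U\subset X$.
\begin{enumerate}
\item If $E$ is non-null at a branch of a curve in $U$, it is non-null at an embedding $k(X)\subset k((u))$ with the same center.
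\item Let $\pi$ be as in Lemma \ref{operations} and put $E'=\pi_*(E\otimes E^\vee)$. If $E$ is non-null at $v$, then $E'$ is non-null at $v$. If $E'$ is detected, so is $E$.
\item If $E$ is null at all branches of all curves in $U$, then for every morphism $f:U\to Y$ of varieties, $f_!E$ is null at all branches of all curves in $Y$.
\end{enumerate}
\end{lem}

\begin{proof}
1. The fiber of a finite \'etale covering is locally constant on $U(k((u)))$. Every nonempty open subset of this manifold contains points whose \'etale coordinates are algebraically independent over $k$.

2. The character of $E'$ at $\sigma\in P_v$ is a sum of values of $|\chi_E|^2$, one of which is $|\chi_E(\sigma)|^2$. This gives the first assertion. For the second, take the inverse image of a detecting curve and use Mackey's formula.

3. The virtual sheaf $E\otimes E^\vee$ has rank zero and has zero Swan conductors on all curves. By \cite[Theorem 6.8]{K}, there is a normal compactification of $U$ such that, for each $\sigma$ wildly ramified on it, the average of the Galois conjugates of $|\chi_E(\sigma)|^2$ is zero. Thus $\chi_E(\sigma)=0$ for all such $\sigma$. This is Vidal's condition of having zero virtual wild ramification. It is preserved by $f_!$ and by pullback (\cite{V}, \cite[Theorem 1.1]{G}).
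\end{proof}

\section{Gauss valuations and the Fourier transform}\label{gauss}

We collect here the local facts on representations of a rational function field over a valued field.

Let $F$ be a field with a nontrivial real valuation $v$, extended to $\ov F$. For $z\in\ov F$ and $\rho\in\R$, the Gauss valuation on $\ov F(y)$ is
\[
v_{z,\rho}\Bigl(\sum a_i(y-z)^i\Bigr)=\min_i\,(v(a_i)+i\rho).
\]
We use the same symbol for its restriction to $F(y)$. If $\rho=v(\varpi)$ with $\varpi\in\ov F$, let $\bar y$ be the residue class of $(y-z)/\varpi$, and let $v^+$ and $v^-$ be the composites of $v_{z,\rho}$ with the places $\bar y=0$ and $\bar y=\infty$. Otherwise put $v^\pm=v_{z,\rho}$. Let $P\subset P^\pm$ be the wild inertia groups of $v_{z,\rho}$ and $v^\pm$. The word \emph{geometric} means that $F$ is replaced by $\ov F$.

\begin{lem}\label{tree}
Fix a finite Galois covering of an open subset of $\A^1_F$, with group $G$.
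\begin{enumerate}
\item For small $\delta>0$, the image in $G$ of the wild inertia group of $v_{z,\rho\pm\delta}$ is conjugate to the image of $P^\pm$.
\item If $F$ is algebraically closed, these images do not change under extension to a larger algebraically closed valued field. If moreover $\rho\in v(F^\times)$, the image of $P$ is the monodromy group on all but finitely many of the open residue discs of $\{v(y-z)\ge\rho\}$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume $F$ henselian. By the semistable reduction theorem \cite{BL}, the inverse image of a sufficiently thin open annulus adjacent to $v_{z,\rho}$ is geometrically a disjoint union of annuli. We also take it so thin that it is stable under every element of $\gal(F)$ that does not move it off itself. Let $\mathcal A$ be one of the annuli above it, with coordinate $w$.

Consider a valuation on the skeleton of $\mathcal A$, or the valuation over $v^\pm$ at its end. Its graded residue field is generated by that of $\ov F$ and by $w$. So $(g,\sigma)\in G\times\gal(F)$ is in its wild inertia group exactly when it preserves $\mathcal A$, the element $\sigma$ is in the wild inertia group of $F$, and $(g,\sigma)^*w/w$ is a unit congruent to $1$. This condition does not depend on the valuation, which proves 1.

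For 2, note that the semistable model is compatible with extension of the field. Moreover the inverse image of a general residue disc is a union of residue discs, whose stabilizers are the inertia groups of the components containing them.
\end{proof}

In particular, the set of $\rho$ for which a virtual representation is non-null at $v_{z,\rho}$ is open.

For a valued field $K$, let $K^\dagger$ be the perfection of the maximal tame extension of its henselization. Passing from $K(y)$ to $K^\dagger(y)$ does not change wild inertia groups. Suppose that $F=F^\dagger$, $z\in F$ and $\rho\in v(F^\times)$, and let $\kappa$ be the residue field of $F$. Then $P$ is the whole inertia group. For a representation $M$ of $\gal(F(y))$, the space $M^P$ is thus a representation of $\gal(\kappa(\bar y))$, which we call the \emph{residual representation}. By Lemma \ref{tree}, the function $\rho\mapsto\dim M^P$ jumps at $\rho$ exactly when the residual representation is wild at $0$ or $\infty$.

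\begin{lem}\label{fourier}
Let $F=F^\dagger$, $z\in F$ and $\rho\in v(F^\times)$. Let $R$ be the residual representation of $M$ at $v_{z,\rho}$.
\begin{enumerate}
\item Let $R'$ be the residual representation of $\widehat M\otimes\ml(-z\xi)$ at $v_{0,-\rho}$. For $s>0$, the part of $R'$ of slope $s/(1+s)$ at $\infty$ has dimension $1+s$ times that of the part of $R$ of slope $s$ at $0$.
\item If $z=0$ and $M$ is lisse on $U\subset\G_m$, then $\Sw_0R+\Sw_\infty R\le-\chi_c(U_{\ov F},M)$.
\end{enumerate}
\end{lem}

\begin{proof}
After a translation and a dilation, $z=0$ and $\rho=0$. Let $\Psi$ be the nearby cycle functor over the valuation ring of $\ov F$. It preserves constructibility and perversity \cite[Sections 4 and 6]{HS}. It commutes with smooth pullback and with tensoring by a lisse sheaf. For a morphism $f$ of models, the composite
\[
f_!\Psi\mathcal N\to\Psi f_!\mathcal N\to\Psi f_*\mathcal N\to f_*\Psi\mathcal N
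\]
is the canonical map. When it is an isomorphism, $f_!\Psi\mathcal N$ is a direct summand of $\Psi f_!\mathcal N$.

1. The Fourier transforms defined by $f_!$ and $f_*$ agree \cite[1.3.1.1]{L}. Hence $\FT\,\Psi\mathcal N$ is a direct summand of $\Psi\,\FT\mathcal N$. The same holds for the inverse transform. Composing the two statements and comparing dimensions of stalks, we find that the complement is zero. So $\FT$ commutes with $\Psi$, compatibly with the action of the pro-$p$ group $\gal(F)$.

Apply this to $M$ extended by zero. The $\gal(F)$-invariant part of $\Psi M$ has generic stalk $R$, and its Fourier transform has generic stalk $R'$. By stationary phase \cite[2.3.3.1]{L}, the part of $R'$ of slopes less than $1$ at $\infty$ is the local Fourier transform of the vanishing cycles at $0$. The assertion is then \cite[2.4.3]{L}.

2. We may assume $F=\ov F$. Twist $M$ by a general Kummer character, which changes neither side. Then $R\Gamma_c(\G_m,\Psi M)\cong R\Gamma(\G_m,\Psi M)$. Hence this complex is a direct summand of $R\Gamma_c(U,M)$, which is concentrated in degree $1$. Since $\Psi M[1]$ is perverse, the Grothendieck--Ogg--Shafarevich formula gives $\Sw_0R+\Sw_\infty R\le-\chi_c(\G_m,\Psi M)$.
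\end{proof}

We write $Q(aw)$ for the pullback of $Q$ by $w\mapsto aw$. For $a,b\in k$ with $ab(a+b)\ne0$, put
\[
T_{a,b}Q=Q(aw)\otimes Q(bw)\otimes Q((a+b)w)^\vee .
\]
This is unchanged when $Q$ is twisted by $\ml(zw)$ with $z$ independent of $w$.

\begin{lem}\label{additive}
Let $Q\ne0$ be a representation of $\gal(k((1/w)))$.
\begin{enumerate}
\item If $Q\otimes Q(aw)^\vee$ is tame for all $a\in k^\times$, then $Q$ is tame.
\item If all $T_{a,b}Q$ are tame, then $Q\otimes\ml(-\beta w)$ is tame for some $\beta\in k$.
\end{enumerate}
\end{lem}

\begin{proof}
If a group acts trivially on a nonzero tensor product, it acts by scalars on each factor. So in both cases wild inertia acts on $Q$ by a character. This character is invariant under conjugation, so it extends uniquely to a character $\theta$ of the Galois group of $p$-power order. Recall that a character killed by $p$ is $\ml(f)$ for a unique polynomial $f(w)$ whose exponents are prime to $p$.

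In case 1, if $\theta\ne1$, some power of $\theta$ is $\ml(f)$ with $f\ne0$ and $f(aw)=f(w)$ for all $a$. This is impossible. In case 2, the map $a\mapsto\theta(aw)$ extends to a homomorphism on the additive group of $k$. Hence $\theta^p=1$, and $\theta=\ml(f)$ with $f(aw)+f(bw)=f((a+b)w)$. So $f$ is linear.
\end{proof}

\section{Monomial valuations}\label{monomial}

For $w\in\R^m$, let $v_w$ be the monomial valuation of $k(y_1,\dots,y_m)$ with $v_w(y_i)=w_i$, and let $P_w$ be its wild inertia group. We show that the dimension of the $P_w$-invariants jumps only along hyperplanes of bounded height.

\begin{prop}\label{walls}
Let $M$ be a bounded representation on $\A^m$, where $m\ge2$. Let $w_1,\dots,w_{m-1}$ be linearly independent over $\Q$. If $\dim M^{P_w}$, as a function of the last coordinate, is not locally constant at $w_m$, then $w_m=\sum_{i<m}\lambda_iw_i$ with rational numbers $\lambda_i$ of bounded height.
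\end{prop}

\begin{proof}
By Lemma \ref{tree}, there is a primitive $u\in\Z^m$ with $\langle u,w\rangle=0$. It is unique up to sign, and we have to bound it. The residue field of $v_w$ is $k(Y)$, where $Y$ is the class of the monomial $y^u$. Complete $y^u$ to a basis of the monomials and adjoin all roots of the other members. Then $M^{P_w}$ becomes a representation $R$ of $\gal(k(Y))$, and the jump means that $\Sw_0R+\Sw_\infty R\ge1$.

Let $e$ be a standard basis vector or a sum of two distinct ones, and suppose that $\nu=\langle u,e\rangle$ is prime to $p$. Regard $\G_m^m$ as a family of copies of $\G_m$ in the direction $e$, and let $K$ be the function field of the base. Over $K^\dagger$, the valuation $v_w$ is a Gauss valuation centered at $0$, with a residue coordinate satisfying $\bar y^{\,\nu}=Y$. Its residual representation is again the space $M^{P_w}$, with the same action of the wild inertia groups at the two ends. The sum of its Swan conductors at the ends is therefore $|\nu|(\Sw_0R+\Sw_\infty R)\ge|\nu|$. The Euler characteristic of $M$ on the generic fiber is bounded, so $|\nu|$ is bounded by Lemma \ref{fourier}.2.

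Some $u_i$ is prime to $p$, and for each $j\ne i$ either $u_j$ or $u_i+u_j$ is prime to $p$. Thus $u$ is bounded.
\end{proof}

\begin{cor}\label{geomwalls}
Let $M$ be a bounded representation on the $(t,y)$-plane, and let $K=k((t))$ with $v(t)=1$. The dimension of the invariants of $M$ under the geometric wild inertia group of $v_{0,\rho}$ jumps only at rational numbers $\rho$ of bounded height.
\end{cor}

\begin{proof}
At a jump, $\rho$ is rational. The geometric residual representation is a representation of $\gal(K^\dagger)\times\gal(k(\bar y))$. Write it as $\bigoplus V\otimes R_V$, where $V$ runs over irreducible representations of the first factor. Some $R_V$ is wild at $0$ or $\infty$. By Lemma \ref{additive}.1, so is $R_V\otimes R_V(a\bar y)^\vee$ for some $a$. This is contained in the residual representation of $M\otimes M(ay)^\vee$ over $K^\dagger$. Now apply Proposition \ref{walls}.
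\end{proof}

\begin{prop}\label{mon}
A bounded virtual representation $E$ on $\A^m$ which is non-null at a monomial valuation is detected.
\end{prop}

\begin{proof}
We argue by induction on $m$, for all $k$ at once. Let $E$ be non-null at $v_w$. If $w=0$, then $\rk E\ne0$ and $E$ is non-null everywhere. So we may assume $w_1\ne0$. If $m=1$, the line itself detects $E$.

Let $m\ge2$. By openness, we can move $w_2,\dots,w_{m-1}$ in turn so that $w_1,\dots,w_{m-1}$ become linearly independent over $\Q$. Consider a maximal open interval of values of $w_m$ at which $E$ is non-null. At a finite endpoint the virtual dimension of $(E\otimes E^\vee)^{P_w}$ jumps. By Proposition \ref{walls}, each finite endpoint is a combination of $w_1,\dots,w_{m-1}$ with coefficients of bounded height. The interval contains its midpoint, or a point at distance $|w_1|$ from its only finite endpoint, or $0$. So we may assume that $w_m$ is itself such a combination.

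After a bounded monomial change of coordinates, $w_m=0$. The valuation is then trivial on $k(y_m)$. Let $k'$ be an algebraic closure of $k(y_m)$. The valuation extends to a monomial valuation of $k'(y_1,\dots,y_{m-1})$ with the same wild inertia group, and the induction hypothesis over $k'$ applies.
\end{proof}

\section{Centers of discs}\label{centers}

The next proposition is the main step. The degree in its statement includes the inseparable degree.

\begin{prop}\label{center}
Let $M$ be a bounded representation on the $(t,y)$-plane, and let $K=k((t))$ with $v(t)=1$. Let $z\in\ov K$ and $\rho\in\Q$. Assume that the geometric residual representation of $M$ at $v_{z,\rho}$ is wild at $\bar y=0$. Then $\rho$ has bounded height, and there is $z_0\in\ov K$ of bounded degree over $K$ with $v(z_0-z)>\rho$.
\end{prop}

\begin{proof}
We may replace $t$ by a root of bounded order at any time, renormalizing $v$.

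\emph{Step 1: the radius.} Let $R'$ be the geometric residual representation of $\widehat M\otimes\ml(-z\xi)$ at $v_{0,-\rho}$. By Lemma \ref{fourier}.1, it has at $\infty$ a nonzero part $Q$ of some slope $\alpha$ with $0<\alpha<1$. By Lemma \ref{additive}.2, some $T_{a,b}R'$ is wild at $\infty$. It is contained in the geometric residual representation of
\[
T_{a,b}(\widehat M\otimes\ml(-z\xi))=T_{a,b}\widehat M,
\]
and the right hand side is bounded. So $\rho$ has bounded height by Corollary \ref{geomwalls}. After taking a root of $t$ and rescaling $y$, we assume $\rho=0$.

\emph{Step 2: isolating the center.} By the Hasse--Arf theorem, $\alpha\le1-1/\rk\widehat M$. Choose a bounded integer $e>\rk\widehat M$ prime to $p$, so that $e\alpha<e-1$. Consider the bounded representation
\[
B=\widehat M(w^e+w)\otimes\widehat M(w^e)^\vee
\]
on the $(t,w)$-plane. The geometric residual representation of $B\otimes\ml(-zw)$ at $v_{0,0}$ contains $Q(\bar w^e+\bar w)\otimes Q(\bar w^e)^\vee$ at $\infty$.

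The two pullbacks of $Q$ differ by the automorphism $\bar w\mapsto\bar w(1+\bar w^{1-e})^{1/e}$ of $k((1/\bar w))$, which is the identity modulo the $e$-th power of the maximal ideal. Such an automorphism preserves the isomorphism class of every representation with slopes less than $e-1$ \cite[2.8 and 3.5]{D}. So the two pullbacks are isomorphic, and the tensor product above has nonzero invariants.

Let $C=k((t^{\R}))\supset\ov K$ be the field of Hahn series. It is algebraically closed and spherically complete, with residue field $k$. Let $P_s$ be the wild inertia group of $v_{0,-s}$ on $C(w)$. By Lemma \ref{tree} we have shown that
\begin{equation}\label{start}
(B\otimes\ml(-zw))^{P_s}\ne0\qquad\text{for small }s>0.
\end{equation}

\emph{Step 3: prolongation.} By Corollary \ref{geomwalls}, the functions $s\mapsto\dim(T_{a,b}B)^{P_s}$ jump only at rational numbers of bounded height, uniformly in $a,b$. After taking a root of $t$ of bounded order, none of them jumps on $(0,4]$.

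Consider the closed balls $\{z'':v(z''-z')\ge s\}$ in $C$ such that
\[
0<s\le4,\qquad v(z'-z)>0,\qquad (B\otimes\ml(-z'w))^{P_s}\ne0 .
\]
These conditions depend only on the ball, and such balls exist by \eqref{start}. A decreasing chain of them, with parameters $s_i$, has a common point $z'$. The pair $(z',\sup s_i)$ satisfies the conditions too, since by Lemma \ref{tree}.1 having nonzero invariants is a closed condition on $s$. By Zorn's lemma there is a minimal ball, given by a pair $(z',s)$.

We claim that $s=4$. Otherwise, let $R_1\ne0$ be the residual representation of $B\otimes\ml(-z'w)$ at $v_{0,-s}$. Each $T_{a,b}R_1$ is contained in the residual representation of $T_{a,b}B$, which is tame at $\infty$ because there is no jump at $s$. By Lemma \ref{additive}.2, $R_1\otimes\ml(-\beta\bar w)$ is tame at $\infty$ for some $\beta\in k$, where $\bar w$ is the class of $t^sw$. Then $(z'+\beta t^s,s+\delta)$ gives a smaller ball for small $\delta>0$, a contradiction.

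\emph{Step 4: the separable degree.} By Lemma \ref{tree}.2, there is $w_0\in k\,t^{-4}$ such that $B$ is lisse on the disc $\Delta=\{v(w-w_0)\ge-3\}$ and contains $\ml(z'w)$ there over $C$. Recall that an Artin--Schreier covering of a closed disc over an algebraically closed complete field is given by a polynomial in $w-w_0$ with exponents prime to $p$. It is trivial exactly when this polynomial has positive Gauss valuation.

The subsheaf $\ml(z'w)$ is given by a character of the monodromy group of $B$ on $\Delta$, so it is defined over the completion of $\ov K$. Comparing linear coefficients, we find $z_1\in\ov K$ with $v(z_1-z')>3$.

Modulo elements of valuation greater than $3$, there are at most $\rk B$ elements $\zeta\in\ov K$ such that $B$ contains $\ml(\zeta w)$ on the geometric disc $\Delta$. They are permuted by $\gal(K)$. So the class of $z_1$ is fixed by $\gal(K')$ for a separable extension $K'$ of degree at most $\rk B$. In characteristic $p$, a theorem of Ax \cite{Ax} says that if $v(\sigma z_1-z_1)\ge3$ for all $\sigma\in\gal(K')$, then $z_1$ can be approximated to any order less than $3$ in the perfection of $K'$. Choose $z_2$ in this perfection with $v(z_2-z_1)>2$.

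\emph{Step 5: the inseparable degree.} Let $V\ne0$ be the space of sections of $B\otimes\ml(-z_2w)$ over the geometric disc $\{v(w-w_0)\ge-2\}$. It is a representation of $\gal(K')$. For $\lambda\in k$ put $w_\lambda=w_0+\lambda t^{-2}$. Then $V\otimes\ml(z_2w_\lambda)$ embeds in the stalk $B_{w_\lambda}$. Hence
\[
\ml(\lambda z_2t^{-2})\quad\text{is a subquotient of}\quad B_{w_\lambda}\otimes B_{w_0}^\vee
\]
as a representation of $\gal(K')$. The two stalks are restrictions of $B$ to branches of curves of bounded degree, and $[K':K]$ is bounded. So the Swan conductor of $\ml(\lambda z_2t^{-2})$ over $K'$ is at most a bounded number $S$, for all $\lambda$.

Write $K'=k((\tau))$ and $z_2t^{-2}=\sum_\gamma b_\gamma\tau^\gamma$, with $\gamma\in\Z[1/p]$. For $j>0$ prime to $p$, the coefficient of $\tau^{-j}$ in the reduced Artin--Schreier form of $\lambda z_2t^{-2}$ is the finite sum
\[
\sum_{i\in\Z}(\lambda\,b_{-j/p^i})^{p^i}.
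\]
For $j>S$ it vanishes for all $\lambda$, so that all $b_{-j/p^i}$ vanish. Thus every exponent $\gamma\le-1$ with $b_\gamma\ne0$ has denominator at most $S$. It follows that
\[
z_0=t^2\sum_{\gamma\le-1}b_\gamma\tau^\gamma
\]
has bounded degree over $K$. Finally $v(z_0-z_2)>1$, and hence $v(z_0-z)>0$.
\end{proof}

\section{Existence of curves of bounded degree}\label{curves}

We first treat surfaces, and then reduce the general case to surfaces and to Proposition \ref{mon}.

\begin{prop}\label{surface}
Let $E$ be a bounded virtual representation on a bounded surface $X$. If $E$ is non-null at an embedding $k(X)\subset k((u))$, it is detected.
\end{prop}

\begin{proof}
By Lemma \ref{elementary}.2 we may assume that $X$ is the $(t,y)$-plane. After fractional linear changes of $t$ and $y$, we have $v(t)=1$ and $v(y)\ge0$. Put $K=k((t))$, and let $z\in\ov K$ be the image of $y$. Since $E$ is lisse and non-null at the point $z$, it is non-null at $v_{z,\rho}$ for large $\rho$. If it is non-null at $v_{z,0}=v_{0,0}$, Proposition \ref{mon} applies.

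Otherwise let $\rho\ge0$ be the largest number such that $E$ is null at $v_{z,\rho}$. Then the virtual dimension of the invariants of $E\otimes E^\vee$ is zero for $P$ and positive for $P^+$. Hence $\rho$ is rational, and there is a bounded representation $M$ such that $P^+$ acts nontrivially on $M^P$.

The groups $P$ and $P^+$ have the same image in $\gal(K)$, namely the set of wild inertia elements $\sigma$ with $v(\sigma z-z)>\rho$. So $P^+$ is generated by $P$ and by the geometric part of $P^+$. Therefore the geometric residual representation of $M$ is wild at $\bar y=0$. By Proposition \ref{center}, $\rho$ is bounded and there is $z_0$ of bounded degree $d_0$ with $v(z_0-z)>\rho$.

The minimal polynomial of $z_0$ has coefficients in $k[[t]]$. Truncate them modulo $t^e$, where $e>d_0\rho$ is bounded. We obtain $f\in k[t,y]$ of bounded degree, monic in $y$, with $v(f(z_0))\ge e$. So $f$ has a root $z_1$ with $v(z_1-z)>\rho$. For small $\delta>0$, the virtual representation $E$ is non-null at $v_{z,\rho+\delta}=v_{z_1,\rho+\delta}$. The expansion of $f$ in powers of $y-z_1$ has no constant term, so this valuation restricts to a monomial valuation of $k(t,f)$. We conclude by Proposition \ref{mon} and by Lemma \ref{elementary}.2 for the map $(t,f):\A^2\to\A^2$.
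\end{proof}

\begin{thm}\label{detect}
Let $E$ be a bounded virtual representation on a bounded variety $X$ of positive dimension. If $E$ is non-null at an embedding $k(X)\subset k((u))$, it is detected.
\end{thm}

\begin{proof}
By Lemma \ref{elementary}.2 we may assume $X=\A^m$. We prove the following by induction on $i$, for all bounded $E$. After a translation of the first coordinate, the theorem is the case $i=m$.
\begin{quote}
Let $z_1,\dots,z_i\in k((u))$ be algebraically independent over $k$, with $v(z_1)\ne0$. Give $L=k((u))(y_{i+1},\dots,y_m)$ a monomial extension of the valuation of $k((u))$. If $E$ is non-null at the $L$-point $(z_1,\dots,z_i,y_{i+1},\dots,y_m)$, then $E$ is detected.
\end{quote}
For $i=1$ the induced valuation of $k(\A^m)$ is monomial, and Proposition \ref{mon} applies.

Let $i>1$. Put $F=L^\dagger$, $y=y_i$ and $z=z_i$, and restrict $E$ to the $y$-line over $F$ through the given point. It is non-null at $v_{z,\rho}$ for large $\rho$. If it is non-null at some $v_{0,\rho}$, the induction hypothesis applies. Otherwise, since $v_{z,\rho}=v_{0,\rho}$ for $\rho\le v(z)$, there is a largest $\rho$ such that $E$ is null at $v_{z,\rho}$. It lies in $v(F^\times)$ by Lemma \ref{tree}.

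Put $H=E\otimes E^\vee$. Its virtual residual representation at $v_{z,\rho}$ has dimension zero, and the part of it that is tame at $0$ has positive dimension. So for some $s>0$ the part of slope $s$ at $0$ has nonzero virtual dimension. By Lemma \ref{fourier}.1, the residual representation of $\widehat H\otimes\ml(-z\xi)$ at $v_{0,-\rho}$ is non-null at $\infty$. Twisting by a character does not affect nullity. So $\widehat H$ is non-null at $v_{0,-\rho-\delta}$ for small $\delta>0$. By Lemma \ref{operations} and the induction hypothesis, $\widehat H$ is detected by a curve over some field $k'$.

Project this curve to $\A^{m-1}_{k'}$ by forgetting $\xi$. Let $\Gamma$ be the closure of its image, or a line through the image if that is a point. Then $\Gamma$ has bounded degree, and its generic point lies over that of $\A^{m-1}_k$. Let $S$ be the intersection of the smooth locus of $\Gamma\times\A^1_y$ with the open set $\A^m[1/h]$ used to define $\widehat H$, on which we may assume $E$ lisse.

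Suppose that $E$ were null at all branches of curves in $S$. Then the same would hold for $H\otimes\ml(\xi y)$ on $S\times\A^1_\xi$. By Lemma \ref{elementary}.3, it would hold for the direct image with compact supports on $\Gamma\times\A^1_\xi$. This contradicts the choice of the detecting curve. By Lemma \ref{elementary}.1 and Proposition \ref{surface} over $k'$, the restriction of $E$ to $\Gamma\times\A^1$ is detected. Hence so is $E$.
\end{proof}

\section{Swan conductors and characteristic cycles}\label{cc}

We return to the notation of Section \ref{intro}. We first make the curve pass through $x$. Theorem \ref{inertia} is the case $E=\mg-\mg'$, $\mu=p\,d\,c\,r$ of the following.

\begin{thm}\label{pointwise}
Let $E$ be a bounded virtual lisse sheaf on $U$ which is non-null at a branch through $x$ of a curve in $U$. Then it is non-null at a branch through $x$ of a curve in $U$ of bounded degree.
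\end{thm}

\begin{proof}
Let $y_i$ be the coordinates centered at $x$, omitting those which vanish on $X$. By Lemma \ref{elementary}.1, $E$ is non-null at an embedding $k(X)\subset k((u))$ with $v(y_i)>0$ for all $i$. Since $k((u))$ is finite over $k((y_i))$, the sheaves $\ml(\lambda/y_i)$ with $\lambda\in k$ give infinitely many characters of its wild inertia group. A nonzero virtual representation is invariant under only finitely many twists. So we can choose the $\lambda_i$ in turn so that
\[
E'=E\otimes\bigotimes_i\bigl(\ml(\lambda_i/y_i)-1\bigr)
\]
is non-null at this embedding.

By Theorem \ref{detect}, $E'$ is non-null at a branch of a curve of bounded degree over some $k'$. Then $E$ is non-null there. The branch passes through $x$, since the $i$-th factor is null wherever $1/y_i$ is regular.

It remains to descend to $k$. Let $V\to U$ be a Galois covering trivializing $E$. Some element $\sigma$ of $p$-power order with $\chi_E(\sigma)\ne0$ fixes a point over $x$ of the smooth compactification of the pullback of $V$ to our curve. Spread out these data over a $k$-variety and specialize to a general $k$-point.
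\end{proof}

For $\sigma$ of $p$-power order, the \emph{rational trace} of $\sigma$ is the average of the Galois conjugates of its Brauer trace. Equivalently, it is the average of the Brauer traces of $\sigma^a$ over $a\in\Z_p^\times$. The Swan character of an inertia group is supported on the wild inertia subgroup. Its value at $\sigma$ depends only on $\langle\sigma\rangle$, and is negative for $\sigma\ne1$ in that subgroup. In particular, Swan conductors depend only on rational traces.

\begin{lem}\label{index}
Let $V,V'$ be representations of $I=\gal(k((u)))$ of the same bounded dimension $r$ and with bounded Swan conductors. Assume that their rational traces differ at some element of the wild inertia group $P$. Then their Swan conductors differ on an open subgroup of bounded index.
\end{lem}

\begin{proof}
Choose an irreducible constituent $W$ of $(V\oplus V')|_P$ such that the total multiplicities of the Galois conjugates of $W$ in $V$ and in $V'$ differ. Replace $I$ by the stabilizer of $W$, which has index at most $2r$. We claim that there are a subgroup $J$ of index at most $(\dim W)^3$ and a $J$-invariant character $\theta$ of $J\cap P$ which induces $W$.

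Suppose $\dim W>1$. Let $\ov P$ be the image of $P$ in $GL(W)$ and let $Z$ be its center. Let $Z_1/Z\ne1$ be the $p$-torsion of the center of $\ov P/Z$. Let $Z_2/Z$ be a maximal isotropic subgroup of $Z_1/Z$ for the commutator pairing, and let $b>1$ be its order. Then $|Z_1/Z|\le b^2$. The group $I$ acts on $Z_1/Z$ through a cyclic group, so the kernel of this action has index at most $b^2$. This kernel permutes the $b$ characters of $Z_2$ extending the central character, and $P$ permutes them transitively. The stabilizer of one of them has index at most $b^3$ in $I$. The corresponding eigenspace is an invariant irreducible representation of the wild inertia subgroup of the stabilizer. It has dimension $(\dim W)/b$ and induces $W$. The claim follows by induction.

Extend $\theta$ to a character of $J$ of order $p^e$. Its Swan conductor is bounded, and is at least $p^{e-1}$ if $e\ge1$. So $p^e$ is bounded. By Frobenius reciprocity, the total multiplicities of the conjugates of $\theta|_{J\cap P}$ in $V$ and $V'$ differ. This total is
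\[
\dim V^{P\cap\ker\theta}-\dim V^{P\cap\ker\theta^p}
\]
if $\theta\ne1$, and is $\dim V^{P\cap J}$ if $\theta=1$. So on some subgroup of bounded index, the totally wild parts of $V$ and $V'$ have different dimensions.

After a tame extension of degree $r+1$ or $r+2$, all positive slopes exceed $1$. A further Artin--Schreier extension with break $1$ then changes $\Sw V$ into $p\Sw V-(p-1)\dim V_{\mathrm{wild}}$, and likewise for $V'$. So the Swan conductors differ either before or after this last extension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that the Swan conductors differ at some branch through $x$. Then the rational traces of $\mg$ and $\mg'$ differ at an element $\sigma\in G$ of the wild inertia group of this branch. We construct a curve of degree at most $N$ with a branch through $x$ at which the Swan conductors differ.

1. Replacing $\sigma$ by a power, we may assume that the rational traces agree on $\langle\sigma^p\rangle$. Since the ranks agree, $\sigma\ne1$. Let $\Sigma\subset G$ be the set of generators of conjugates of $\langle\sigma\rangle$, and take $\ell$ prime to $p|G|$. The function $|G|\cdot1_\Sigma$ is the character of a virtual representation $E$ of $G$. Indeed the multiplicity of an irreducible character $\chi$ in it is $\sum_{s\in\Sigma}\ov{\chi(s)}$, which is an integer of absolute value at most $|G|^2$.

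At any branch, the slopes of a representation of $G$ are at most the largest slope of $\mg$ and $\mg'$. So $E$ is bounded for $\mu=p\,d\,c\,|G|$. By Theorem \ref{pointwise}, a curve of bounded degree has a branch through $x$ whose inertia group contains a conjugate of $\sigma$. Pull back the $G$-covering to this curve and divide by $\langle\sigma\rangle$. We obtain a curve of bounded degree and a branch through $x$ with inertia group exactly $\langle\sigma\rangle$. There the difference of the Swan conductors is a nonzero multiple of the difference of the rational traces of $\sigma$.

2. Embed $\Lambda$ and $\Lambda'$ in a finite field $\F_q$. Brauer traces are then invariant under $\sigma\mapsto\sigma^q$. Choose positive integers $a_1,\dots,a_s$ representing the finitely many cosets of the closure of $q^{\Z}$ in $\Z_p^\times$, and put
\[
E=\sum_i(\psi^{a_i}\mg-\psi^{a_i}\mg'),
\]
where $\psi^a$ is the Adams operation. On elements of $p$-power order, the character of $E$ is $s$ times the difference of the rational traces. Since $\psi^a$ is a universal polynomial in the exterior powers, $E$ is bounded for $\mu=(p\,d\,c\,r)^{A_0}$, where $A_0$ depends only on $p$ and $q$.

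By Theorem \ref{pointwise}, the rational traces differ on the wild inertia group of a branch through $x$ of a curve of bounded degree. Lemma \ref{index} gives an extension of bounded degree of its local field over which the Swan conductors differ. By Krasner's lemma, this extension is induced by a covering of the curve of the same degree.

In both cases the hypothesis is contradicted. So the Swan conductors agree at all branches through $x$. The remaining assertions follow from the results of \cite{K} recalled in Section \ref{intro}.
\end{proof}

\appendix
\section{An example requiring curves of large degree}\label{ex}

Let $U=\G_m^n\subset X=\A^n$, let $x$ be the origin, and let $s\ge2$ be an integer. The functions
\[
f_1=y_1,\qquad f_i=y_i/y_{i-1}^s\quad(2\le i\le n)
\]
are coordinates on $U$. Let $\Lambda$ contain the $p$-th roots of unity. With $J$ running over subsets of $\{1,\dots,n\}$, put
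\[
\mg=\bigoplus_{|J|\text{ even}}\ml\Bigl(\sum_{i\in J}1/f_i\Bigr),\qquad
\mg'=\bigoplus_{|J|\text{ odd}}\ml\Bigl(\sum_{i\in J}1/f_i\Bigr).
\]
These sheaves have rank $2^{n-1}$ and conductor at most $2^{n-1}ns$. The monodromy group of the pair is $(\Z/p\Z)^n$.

\begin{prop}
The sheaves $\mg$ and $\mg'$ define isomorphic representations of the inertia group at every branch of every curve of degree less than $s^{n-1}$. But $T^*_xX$ has different multiplicities in $CC(j_!\mg)$ and $CC(j_!\mg')$.
\end{prop}

\begin{proof}
We have $\mg-\mg'=\bigotimes_i(1-\ml(1/f_i))$. So the two representations are isomorphic at any branch where some $1/f_i$ is regular. At any other branch, $v(y_1)\ge1$ and $v(y_i)>s\,v(y_{i-1})$ for $i\ge2$. Such a branch passes through $x$, and the degree of the curve is at least $v(y_n)\ge s^{n-1}$.

Extend both sheaves by zero to $\pp^n$. By \cite[Corollary 1.4]{K}, their characteristic cycles agree away from $x$, so they differ by a multiple of $T^*_xX$. By the K\"unneth formula in the coordinates $f_i$,
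\[
\chi_c(U,\mg)-\chi_c(U,\mg')=\bigl(\chi_c(\G_m,\Lambda)-\chi_c(\G_m,\ml(1/f))\bigr)^n=1.
\]
By the index formula \cite[Theorem 7.13]{S}, the multiple is not zero.
\end{proof}

Letting $s$ tend to infinity, we see that the exponent $A$ in Theorems \ref{main} and \ref{inertia} is at least $n-1$.

\end{document}
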